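# Attractively bound pairs near half filling: exact kink theory at finite anisotropy

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a one-dimensional lattice of attractively bound atom pairs, described by the $XXZ$ chain with anisotropy $\Delta=4$, close to its half-filled antiferromagnetic phase. Schmidt *et al.* modelled the density correlations there by non-interacting kinks, an approximation of lowest order in $1/\Delta$. We prove that the kink model becomes exact at low kink density for every $\Delta>1$, once the classical Néel pattern is replaced by the correlation function of the quantum crystal. On a ring of $L$ sites this holds at all distances, for any number $n=o(L/\log^3L)$ of kinks. In the thermodynamic limit we obtain the scaling function of the commensurate–incommensurate transition: the square of Baxter's staggered magnetization times a sine-kernel determinant. No parameter is fitted, and completeness of the Bethe Ansatz is not assumed.

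## I. Introduction

Atoms in optical lattices realize spin chains whose couplings follow from a few microscopic parameters. Pairs of bosons bound by a strong on-site attraction are one example. Schmidt, Bortz, Eggert, Fleischhauer and Petrosyan [1] showed that these dimers form an alternating density crystal at half filling, and that each added dimer splits into two mobile kinks. Treating the kinks as free fermions, they reproduced numerical density profiles and correlations rather well. Their argument keeps only the lowest order in the hopping and gives the crystal its full classical amplitude. Fermionic exchange symmetry is chosen rather than derived.

Free-fermion behaviour of dilute domain walls is expected on general grounds [2], and the hard-rod limit $\Delta=\infty$ is solvable [3]. At finite $\Delta$, a sine-kernel determinant was found near the saturation field [4], where the reference state is a product state. Near half filling the reference state is itself correlated. There, matrix elements are known between the two undoped states [5], and between these and states with a fixed number of holes [6]. Baxter's formula for the order parameter [7] was proved only recently [8]. The recent rigorous scaling limit of the six-vertex model [9] concerns zero magnetization in the gapless regime. We know of no earlier proof of the correlation function of the doped crystal in its scaling regime at finite $\Delta$.

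Here we supply one. We first compute the density matrix elements between Bethe states with many kinks, using the Cauchy factorization of Refs. [5,10]. We then show that a family of these states exhausts all the spectral weight that the antiferromagnetic order allows. An interpolation argument, modelled on the polynomial method of Ref. [11], carries the result to the infinite lattice. We close with the nodes of the envelope and its Luttinger-liquid tail.

## II. Effective dimer model

We take the Hamiltonian of Ref. [1] on a ring with an even number $L$ of sites,

$$
\hat H=-\tilde J\sum_j(\hat c^\dagger_{j+1}\hat c_j+{\rm h.c.})+2\Delta\tilde J\sum_j\hat m_j\hat m_{j+1}. \tag{1}
$$

Here $\hat m_j=\hat c_j^\dagger\hat c_j\in\{0,1\}$. Bound pairs have $\Delta=4$, but we allow any $\Delta=\cosh\eta>1$. We write $\sigma_j=2\hat m_j-1$ and $r=e^{-2\eta}$. Constants $C,c$, and those implied by $O(\cdot)$, depend only on $\Delta$.

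By particle–hole symmetry it suffices to consider $N=L/2-q$ dimers with $q\ge1$. There are then $n=2q$ kinks, with density $\rho=n/L$. We put $\ell=N+n$.

In the kink model, the Néel pattern at two sites agrees or is reversed according to the parity of the number of kinks between them. For free fermions on a ring this gives $\langle\sigma_0\sigma_j\rangle\approx(-1)^jD_n(j/L)$, where

$$
D_n(x)=\det_{a,b\le n}\Big[\delta_{ab}-2\int_0^x e^{2\pi i(a-b)t}dt\Big]. \tag{2}
$$

Let $g(j)$ denote $\langle\sigma_0\sigma_j\rangle$ in the infinite undoped crystal (Sec. III C). It satisfies

$$
(-1)^jg(j)\to M^2\quad(j\to\infty),\qquad M=\prod_{k\ge1}\tanh^2(k\eta). \tag{3}
$$

**Theorem 1.** *If $L\to\infty$ and $\rho\log^3L\to0$, the ground state obeys*

$$
\max_{0\le j\le L/2}\big|\langle\sigma_0\sigma_j\rangle-g(j)D_n(j/L)\big|\to0 .
$$

**Theorem 2.** *For small $\rho>0$, the limit $\langle\sigma_0\sigma_j\rangle_\rho$ as $L\to\infty$ and $n/L\to\rho$ exists. For every $s_0$, as $\rho\to0$,*

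$$
\max_{0\le j\le s_0/\rho}\big|\langle\sigma_0\sigma_j\rangle_\rho-g(j)\det(1-2K_{\rho j})\big|\to0 ,
$$

*where $K_s$ is the operator with kernel $\sin\pi(x-y)/\pi(x-y)$ on $[0,s]$.*

## III. Dimer system on a ring

### A. Bethe states with kinks

Define

$$
\theta_k(u)=u+2\sum_{m\ge1}e^{-km\eta}\,\frac{\sin mu}{m},\qquad \Lambda=\mathbb Z+\frac{N-1}2 .
$$

Real numbers $u_1,\dots,u_N$, distinct modulo $2\pi$, are Bethe roots if $\xi(u_j)\in\Lambda$ for all $j$. The counting function $\xi$ is given by $2\pi\xi(u)=L\theta_1(u)-\sum_j\theta_2(u-u_j)$. The corresponding eigenstate has momentum $\sum_j\theta_1(u_j)$ and wave function

$$
\sum_P{\rm sgn}P\prod_{a<b}\big(e^{iu_{Pa}}-re^{iu_{Pb}}\big)\prod_a e^{i\theta_1(u_{Pa})x_a}. \tag{4}
$$

Over one period $\xi$ increases by $\ell$, so $n$ labels remain unused. These holes are the kinks, and we use them to specify a state.

Let $W$ consist of $\ell$ consecutive elements of $\Lambda$, with centre $s_c=n/2$ or $n/2+1$. Let $Y\subset\Lambda\cap[-2L,2L]$ consist of $n$ elements that are distinct modulo $\ell$. We seek an increasing function $\xi$ such that, with $u_s=\xi^{-1}(s)$,

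$$
2\pi\xi(u)=L\theta_1(u)-\sum_{s\in W}\theta_2(u-u_s)+\sum_{s\in Y}\theta_2(u-u_s). \tag{5}
$$

The points $u_s$ with $s\in W$ and $s\notin Y$ modulo $\ell$ are then Bethe roots, because their counting function differs from $\xi$ by an integer. Summing Eq. (5) over $W$ and subtracting the sum over $Y$ gives their momentum, $\frac{2\pi}{L}(\sum_Ws-\sum_Ys)$.

We denote the holes $u_s$, $s\in Y$, by $\chi_a$. Let $\zeta$ and $\phi$ be the odd functions with

$$
\zeta'(u)=\frac1{2\pi}\sum_{m\in\mathbb Z}\frac{e^{imu}}{2\cosh m\eta}>0,\qquad
\phi'(u)=\frac1{2\pi}\sum_{m\in\mathbb Z}\frac{e^{imu}}{1+e^{2|m|\eta}} .
$$

Fix $\beta\le\eta/8$ so that ${\rm Re}\,\zeta'>0$ for $|{\rm Im}\,u|\le2\beta$. For a periodic analytic function $f$, let $\|f\|$ be its supremum on $|{\rm Im}\,u|\le\beta$.

**Lemma 1.** *For large $L$ and small $\rho$, Eq. (5) has a solution that satisfies, on $|{\rm Im}\,u|\le2\beta$,*

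$$
\xi(u)=L\zeta(u)+\frac{s_c}2+\sum_a\phi(u-\chi_a)+O(e^{-cL}). \tag{6}
$$

*Proof.* Consider real-analytic $\xi$ for which $\xi-L\zeta-nu/4\pi$ is periodic and bounded by a small multiple of $L$ on the wider strip. Then ${\rm Re}\,\xi'\ge cL$ on the narrower strip. Writing the sum over $W$ by residues on its boundary gives

$$
\sum_{s\in W}f(u_s)=\int_0^{2\pi}f\xi'\,du+O(e^{-cL}\|f\|). \tag{7}
$$

The choice $f=u-2\pi\xi/\ell$ yields $\sum_Wu_s=2\pi(s_c-\bar\xi)+O(e^{-cL})$, where $\bar\xi$ is the mean of $\xi-\ell u/2\pi$. We also apply Eq. (7) to the periodic part of $\theta_2$ in Eq. (5). Fourier transformation solves the resulting linear convolution equation and turns Eq. (5) into the fixed-point equation (6).

The remainder depends analytically on $\xi$, so its Lipschitz constant is also exponentially small. A unit change of $\xi$ moves each hole by $O(1/L)$. The right side of Eq. (6) therefore maps our set into itself and is a contraction, with constant $O(\rho)+O(e^{-cL})$. ∎

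The ground state $|0\rangle$ has $s_c=n/2$, with holes at the top $n$ labels $I_1<\dots<I_n$ of $W$. This follows from the continuation argument of Yang and Yang [12]. Indeed, Lemma 1 is uniform as $\Delta$ increases to infinity, and its solution is continuous in $e^{-\eta}$.

At $\Delta=\infty$, the vector (4) is proportional to $\prod_{a<b}\sin[\pi(x_b-x_a-b+a)/\ell]$. This is positive on all configurations without adjacent dimers, so for large $\Delta$ the vector (4) overlaps the nondegenerate Perron–Frobenius ground state. It never vanishes, because the Gaudin matrix below is positive definite. The modulus of the normalized overlap is continuous and equals 0 or 1, so it equals 1 throughout.

### B. Matrix elements of the density

Let $|J\rangle$ be the state with $s_c=n/2+1$ and hole labels $J_a+\frac12$, where $J_1<\dots<J_n$ lie in $\Lambda+\frac12$. Its momentum relative to the ground state is

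$$
\Delta K=\pi-\frac{2\pi}L\sum_a(J_a-I_a). \tag{8}
$$

Set $w=L^{-1}\sum_a|J_a-I_a|$, so that $w\ge\rho/2$. Let $R$ be the number of $J_a$ outside the set $\{I_b+\frac12\}$.

**Lemma 2.** *For sufficiently small $w$, the states $|J\rangle$ are orthogonal, and*

$$
|\langle J|\sigma_0|0\rangle|^2=M^2P(J)\,e^{O(w(1+R)\log L)},\qquad
P(J)=\Big(\det_{a,b\le n}\frac1{\pi(J_a-I_b)}\Big)^2 .
$$

The proof occupies the rest of this subsection.

*a. Comparison of the two states.* Let $\xi,u_k,\chi_a$ refer to $|0\rangle$, and $\tilde\xi,v_j,\tilde\chi_a$ to $|J\rangle$. Write $\tilde\xi=\xi+\frac12-\delta$. By Eq. (6), $|\delta|\le C\sum_a|\tilde\chi_a-\chi_a|+O(e^{-cL})$ on the wider strip. Moreover $\xi(\tilde\chi_a)=J_a+\delta(\tilde\chi_a)$, so

$$
|\tilde\chi_a-\chi_a|\le C\big(|J_a-I_a|+\|\delta\|\big)/L .
$$

These two bounds and Eq. (7) give

$$
\|\delta\|+\|\delta'\|\le Cw,\qquad
\nu(f):=\sum_jf(v_j)-\sum_kf(u_k)=O(w\|f\|). \tag{9}
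$$

Two states with the same roots have counting functions that differ by an integer. By Eq. (9), distinct $J$ therefore give distinct sets of roots, and hence orthogonal Bethe vectors.

Put $z_k=e^{iu_k}$, $y_j=e^{iv_j}$ and $V(x)=\prod_j(x-y_j)/(x-z_j)$. Equation (5) gives $V(0)=e^{2\pi i(1/2-\bar\delta)}$, where $\bar\delta$ is the mean of $\delta$. Applying Eq. (9) to $\log(1-e^{iu}/x)$ and $\log(1-xe^{-iu})$, we find

$$
V(x)=\begin{cases}\;\;\,1+O(w),&|x|\ge e^{\eta/2},\\-1+O(w),&|x|\le e^{-\eta/2}.\end{cases} \tag{10}
$$

*b. Determinant formula.* Continue the roots $y_j$ to a ring with boundary twist $\kappa$, where $|\kappa|=1$ and $\kappa$ is close to 1. The twisted and untwisted translation operators differ by the factor $\kappa^{\hat m_0}$. Differentiating this relation at $\kappa=1$ gives, for normalized states,

$$
|\langle J|\sigma_0|0\rangle|=2\,|1-e^{i\Delta K}|\lim_{\kappa\to1}\frac{|\langle y|z\rangle|}{|1-\kappa|}. \tag{11}
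$$

In our variables, the scalar-product and norm formulas of Slavnov and Korepin [13] read

$$
|\langle y|z\rangle|^2=\frac{E\,|\det G|^2}{\det G_y\det G_z},\qquad
E=\prod_{j,k}\frac{|y_j-rz_k|^2}{|y_j-ry_k|\,|z_j-rz_k|},
$$

$$
G_{jk}=\frac{1+\kappa a_k}{y_j-z_k}-\frac1{y_j-z_k/r}-\frac{\kappa a_k}{y_j-rz_k},\qquad a_k=-\frac{V(rz_k)}{V(z_k/r)} .
$$

The Gaudin matrix is $(G_z)_{jk}=2\pi\xi'(u_j)\delta_{jk}+\theta_2'(u_j-u_k)$, and similarly for $G_y$. At $\kappa=1$ we have $a_k=e^{-2\pi i\delta(u_k)}$.

Let $V_l$ be the residue of $V$ at $z_l$. The partial-fraction identity

$$
\frac1{y_j-x}=\sum_l\frac1{y_j-z_l}\,\frac{V_l}{(x-z_l)V(x)}
$$

factorizes the determinant as

$$
\det G=\det\Big[\frac1{y_j-z_k}\Big]\,\prod_k(1+\kappa a_k)\,\det A,
$$

$$
A_{kl}=\delta_{kl}-V_l\,\frac{(z_k/r-z_l)^{-1}-\kappa(rz_k-z_l)^{-1}}{V(z_k/r)-\kappa V(rz_k)} .
$$

Since $\sum_lV_l/(x-z_l)=V(x)-1$, the matrix $A$ maps $(1,\dots,1)$ to $(1-\kappa)\gamma$, where $\gamma_k=[V(z_k/r)-\kappa V(rz_k)]^{-1}$. The numbers $\lambda_l=V_l/[z_l(1-V(0))]$ sum to one. Consequently $\det A/(1-\kappa)$ tends to

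$$
\det(A+\gamma\lambda^T)\big|_{\kappa=1}=\det[\delta_{kl}-V_l\,T(z_l,z_k)], \tag{12}
$$

with

$$
T(x,x')=\frac{(x'/r-x)^{-1}-(rx'-x)^{-1}-[x(1-V(0))]^{-1}}{V(x'/r)-V(rx')} .
$$

*c. Smooth factors.* The kernel $T$ is analytic in both variables on the annulus $e^{-\eta/2}\le|x|\le e^{\eta/2}$. By residues, Eq. (12) is the Fredholm determinant of $T$ on the boundary of this annulus, with measure $V(x)dx/2\pi i$. Hadamard's bound on the Fredholm series allows us to insert Eq. (10), at the price of an error $O(w)$. The two circles then contribute equally, and we obtain the kernel

$$
\frac1{2\pi ix}\Big[\frac12+\sum_{m\ne0}r^{|m|}(x/x')^m\Big]
$$

on the unit circle. Thus Eq. (12) equals $\frac12\prod_{m\ge1}(1-r^m)^2+O(w)$.

Next, $\det G_z/\prod_k2\pi\xi'(u_k)$ is the Fredholm determinant of $1+\theta_2'$ with respect to the measure

$$
m=\sum_k\frac{\delta_{u_k}}{2\pi\xi'(u_k)} . \tag{13}
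$$

By Eq. (7), $m=du/2\pi+O(\rho)+O(e^{-cL})$ on analytic functions. This determinant is therefore $2\prod_{m\ge1}(1+r^m)^2+O(w)$, and the same holds for $G_y$.

Finally, $\log E=-\iint\log|1-re^{i(u-u')}|\,d\nu\,d\nu=O(w^2)$ and $|1-e^{i\Delta K}|=2+O(w)$. Since $(1-r^m)/(1+r^m)=\tanh m\eta$, Eq. (11) becomes

$$
|\langle J|\sigma_0|0\rangle|=M\,e^{O(w)}\,\Big|\det\frac1{y_j-z_k}\Big|\prod_k\frac{2\cos\pi\delta(u_k)}{2\pi\sqrt{\xi'(u_k)\tilde\xi'(v_k)}} . \tag{14}
$$

*d. Passage to the kink lattice.* We change variables to $\Theta=2\pi\xi/\ell$. The function

$$
\Gamma(u,u')=\log\frac{\sin\frac12(\Theta(u)-\Theta(u'))}{\sin\frac12(u-u')}
$$

is periodic, analytic and uniformly bounded in a fixed strip, and $\Gamma(u,u)=\log\Theta'(u)$. Cauchy's product formula shows that the determinant in Eq. (14) equals its counterpart in the variables $e^{i\Theta}$ times

$$
\prod_k\sqrt{\Theta'(u_k)\Theta'(v_k)}\;\exp\Big[-\tfrac12\iint\Gamma\,d\nu\,d\nu\Big].
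$$

The exponent is $O(w^2)$. By Eq. (9), replacing $\tilde\xi'$ by $\xi'$, and $\cos\pi\delta(u_k)$ by $\cos\pi\delta(v_k)$, costs a factor $e^{O(w)}$. Hence Eq. (14) equals $Me^{O(w)}\Phi(1)$, where

$$
\Phi(\tau)=\Big|\det_{j\notin J,\;k\notin I}\frac{\cos\pi\tau\delta_j}{\ell\sin[\pi(t_j-k)/\ell]}\Big|,\qquad t_j=j+\tau\delta_j .
$$

Here $k\in\Lambda$ and $j\in\Lambda+\frac12$ are taken modulo $\ell$, and $\delta_j=\delta(\tilde\xi^{-1}(j+\frac12))$. With $d$ the cyclic distance, we have $|\delta_j|\le Cw$ and $|\delta_j-\delta_{j'}|\le Cw\,d(j,j')/L$.

Put $\omega(s)=(\pi/\ell)\cot(\pi s/\ell)$. The sum of $\omega(t_j-k)$ over all $\ell$ values of $k$ is $-\pi\tan\pi\tau\delta_j$. Differentiating Cauchy's product formula therefore gives

$$
\frac{d\log\Phi}{d\tau}=\sum_{j\notin J}\delta_j\Big\{\sum_{j'\ne j}\omega(t_j-t_{j'})+\sum_a\big[\omega(t_j-I_a)-\omega(t_j-t_{J_a})\big]\Big\}.
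$$

The sum over $j'$ includes the holes. It vanishes at $\tau=0$, and the Lipschitz bound on $\delta_j$ makes it $O(w\log L/L)$ for $0\le\tau\le1$.

If $J=I+\frac12$, the $a$th bracket is $O(d(j,I_a)^{-2})$. The sum over $a$ is then $O(1/d(j,I))$, and its absolute sum over $j$ is $O(\log L)$. Each displaced hole changes one row and one column of this double sum, and each of these has absolute sum $O(\log L)$. We conclude that

$$
\log[\Phi(1)/\Phi(0)]=O(w(1+R)\log L).
$$

The full $\ell\times\ell$ matrix $1/(\ell\sin[\pi(j-k)/\ell])$ is unitary. By Jacobi's identity, $\Phi(0)$ is the modulus of its complementary minor, with rows $J$ and columns $I$.

It remains to replace $\ell\sin(\pi s/\ell)$ by $\pi s$ in this minor. By the product formula, the logarithm of the minor changes by half the double integral of $\log[\sin(\pi s/\ell)/(\pi s/\ell)]$, evaluated at differences of points, against $\sum_a(\delta_{J_a}-\delta_{I_a})$. This function has second derivative $O(L^{-2})$ on the relevant range, so the change is $O(w^2)$. Lemma 2 follows. ∎

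### C. Antiferromagnetic background

The Hamiltonian (1) commutes with the transfer matrix of the six-vertex model with weights $1,1,2\cosh(\eta/2)$, and the two share their Perron–Frobenius vector. The ground-state law of the $\sigma_j$ is thus the law of one row of vertical arrows on an infinite cylinder.

This six-vertex model is related by the Baxter–Kelland–Wu coupling [14] to the self-dual random-cluster model with $Q=4\Delta^2>4$. We use four published facts.

1. A translation-invariant measure that solves the free-energy variational equation of the random-cluster model is a Gibbs measure [15].
2. Every such Gibbs measure is a mixture of the free and wired measures [16].
3. In these two measures all cluster boundaries are finite loops. Orienting the loops independently, with probabilities proportional to $e^{\pm\eta}$, gives two extremal six-vertex Gibbs measures $\mu_\pm$, which are exchanged by a unit translation [17].
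4. Along a row, $\mu_\pm(\sigma_j)=\pm(-1)^jM$ [8, Corollary 1.1].

We define $g(j)=\mu_\pm(\sigma_0\sigma_j)$. Extremality and fact 4 give Eq. (3).

**Lemma 3.** *If $L\to\infty$ and $\rho\to0$, the cylinder measure converges locally to $\frac12(\mu_++\mu_-)$.*

*Proof.* Approximate the cylinder by an $L\times T$ torus with $T\gg L$, and split the vertices into oriented loops. An unoriented configuration has a factor $2\Delta$ for each contractible loop, times the number of orientations of the other loops that give the prescribed flux $n$. There are at most $L+T$ noncontractible loops. Whenever the weight is nonzero, it therefore agrees with the random-cluster weight up to a factor $e^{O(L+T)}$.

Fixing the edges in $n+1$ adjacent columns to be alternately open and closed creates $n$ vertical loops. This makes the weight nonzero and costs a factor $e^{-O(nT)}$. The relative entropy of our loop measure with respect to the random-cluster measure is consequently $O(nT+L+T)=o(LT)$.

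Entropy density is upper semicontinuous, and the cluster density is a uniform limit of local functions. Every local limit thus solves the variational equation. By facts 1–3, the arrow measure converges along subsequences to mixtures of $\mu_\pm$. Translation invariance makes the weights equal. ∎

### D. Density–density correlations

We now prove Theorem 1. The functions $e^{2\pi ikt}$ with $k\in\Lambda$, and those with $k\in\Lambda+\frac12$, form two orthonormal bases of $L^2[0,1]$. The number $P(J)$ is the squared overlap of the Slater determinants $I$ and $J$ built from them, so $\sum_JP(J)=1$.

Translation by $x$ with the boundary condition of the second basis multiplies a function of the first basis by a phase, and reverses its sign on an interval of length $x$. Therefore

$$
\sum_JP(J)\,e^{2\pi ix\sum_a(J_a-I_a)}=D_n(x). \tag{15}
$$

Under $P$, the point $j$ is occupied with probability $\sum_a[\pi(j-I_a)]^{-2}$. The mean of $R$ is thus $O(\log2n)$. With probability $1-O(1/A)$ we have $R\le A\log L$, and all $J_a$ lie within $An$ of the centre of $I$. On this set,

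$$
w\le CA^2\rho\log L,\qquad w(1+R)\log L\le CA^3\rho\log^3L .
$$

We let $A\to\infty$ so slowly that the last quantity tends to zero.

Put $\tau_j=(-1)^j\sigma_j$ and write $\langle\tau_0\tau_j\rangle=\int e^{ijk}dS(k)$. Split the positive measure $S$ into the contribution $S_1$ of the states just selected and a positive remainder $S_2$. By Eq. (8), Lemma 2 and Eq. (15), the support of $S_1$ shrinks to $k=0$, and

$$
\int e^{ijk}dS_1=M^2D_n(j/L)+o(1)
$$

uniformly in $j$.

To bound $S_2$, introduce $B_j=b^{-1}\sum_{i=j}^{j+b-1}\tau_i$ with $b$ fixed. Its correlation is $\int F_b(k)e^{ijk}dS$, where $F_b\ge0$ is continuous and $F_b(0)=1$. Lemma 3 gives

$$
\int F_b\,dS_2=\langle B_0^2\rangle-M^2+o(1)=\epsilon_b+o(1),
$$

where $\epsilon_b\to0$ as $b\to\infty$ by Eq. (3). The selected states thus exhaust the long-range weight, and uniformly in $j$,

$$
|\langle B_0B_j\rangle-M^2D_n(j/L)|\le\epsilon_b+o(1). \tag{16}
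$$

We finally remove the block average. The variable $Z=\tau_0-B_0$ has mean zero under both $\mu_\pm$. By extremality and backward martingale convergence, its conditional expectation given the arrows outside a large box has arbitrarily small $L^1$ norm in the limiting measure. This conditional expectation is a local function, so by Lemma 3 its norm is also small on the cylinder.

It follows that $\langle Z\tau_j\rangle$ and $\langle ZB_j\rangle$ are small for all $j$ farther from the origin than some fixed $j_0$. Translation invariance then makes $\langle\tau_0\tau_j\rangle-\langle B_0B_j\rangle$ small in the same range. Equations (3) and (16), with $|D_n|\le1$, prove the theorem for $j>j_0$. For $j\le j_0$ it follows from Lemma 3 and $D_n(j/L)\to1$. ∎

## IV. Thermodynamic limit

Lemma 2 cannot be used when $L\to\infty$ at fixed $\rho$. We show instead that the correlation at distance $j$ has already converged when $L$ is a power of $j$.

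*a. Dependence on the holes.* Let $\hat Q_j=\hat m_1+\dots+\hat m_j$. We use the finite-lattice form of the representation of Kitanine, Maillet, Slavnov and Terras [18]. For a Bethe state with the measure $m$ of Eq. (13),

$$
\langle\kappa^{\hat Q_j}\rangle=\sum_{k=0}^j\frac1{k!^2}\oint d^kx\int F_{jk}(u,x;\kappa)\det_{a,b\le k}[\gamma(u_a,x_b)]\prod_a dm(u_a). \tag{17}
$$

The function $\gamma$ solves

$$
\gamma(u,x)+\int\theta_2'(u-u')\gamma(u',x)\,dm(u')=t(u,x).
$$

The $x_b$ run over a small fixed circle around a point at distance $\eta$ from the real axis. The explicit functions $t$ and $F_{jk}$ depend neither on $L$ nor on the state.

We need only their structure. The function $t$ is a fixed trigonometric function. The function $F_{jk}$ is a product of $O(j^2)$ trigonometric factors and one $k\times k$ determinant built from such products. No denominator vanishes for $u_a$ in our strip and $x_b$ on the circle. For bounded $\kappa$, we therefore have $|F_{jk}|\le e^{Cj^2}$.

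For a state of Lemma 1, let $h=L^{-1}\sum_a\delta_{\chi_a}$ and $\varrho_h=\zeta'+\phi'*h$. Equations (6) and (7) show that

$$
m=\frac{du}{2\pi}-\frac{h}{2\pi\varrho_h}+O(e^{-cL})
$$

in the norm $\|\cdot\|_*$ dual to $\|\cdot\|$. At $h=0$ the equation for $\gamma$ is invertible, since its eigenvalues are $1+r^{|m|}$. Also, $2\langle\hat m_0\hat m_j\rangle$ is the second difference of $\langle\hat Q_j^2\rangle$. It follows that, for $j\ge1$,

$$
\langle\sigma_0\sigma_j\rangle=\mathcal C_j(h)+O(e^{Cj^2-cL}). \tag{18}
$$

The functional $\mathcal C_j$ is independent of $L$. It is analytic on a fixed complex ball $\|h\|_*<\varepsilon_0$, and bounded there by $e^{Cj^2}$.

*b. Physical hole distributions.* Let $\mathcal A$ be the convex set of densities with $0\le h\le\varrho_h$ and mass at most $\varepsilon_1$, where $\varepsilon_1\ll\varepsilon_0$. Then

$$
|\mathcal C_j(h)|\le1\qquad\text{on }\mathcal A. \tag{19}
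$$

To see this, first multiply $h$ by $1-\epsilon$, which makes the upper constraint strict. Place $n\approx L\int h$ points at its quantiles in $[0,2\pi)$, and use them as holes on the right side of Eq. (6). The resulting function takes values more than one apart at consecutive points. Rounding these values to $\Lambda$ gives an admissible set $Y$.

By the contraction in Lemma 1, the true holes lie within $O(1/L)$ of the chosen points. Equation (18) and $|\langle\sigma_0\sigma_j\rangle|\le1$ now give Eq. (19), as $L\to\infty$ and then $\epsilon\to0$.

For the ground state, Eq. (6) is a Riemann-sum approximation to

$$
\zeta(\chi(s))+\int_{-\rho/2}^{\rho/2}\phi(\chi(s)-\chi(s'))\,ds'=\tfrac14+s,\qquad |s|\le\rho/2 .
$$

For small $\rho$ this equation is again solved by contraction. The image $h_\rho$ of $ds$ under $\chi$ has density $\varrho_{h_\rho}$ on an interval, so $h_\rho\in\mathcal A$. If $h$ is the ground-state hole measure for $(L,n)$, the contraction estimate shows that $e=h-h_\rho$ obeys

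$$
|e(f)|\le C\epsilon\,\|f\|_{C^1},\qquad \epsilon=1/L+|n/L-\rho| . \tag{20}
$$

*c. Interpolation.* The bound (19) now improves the Lipschitz constant of $\mathcal C_j$ from exponential to polynomial in $j$.

**Lemma 4.** *If $j^8\epsilon\le c$, then $|\langle\sigma_0\sigma_j\rangle-\mathcal C_j(h_\rho)|\le Cj^8\epsilon$.*

*Proof.* Let $e_K$ be the Fourier series of $e$ truncated at $K=C_1j^2$. By Eq. (20),

$$
\sup|e_K|\le CK^2\epsilon,\qquad \|e-e_K\|_*\le C\epsilon\,e^{-\beta K/2}.
$$

For large $C_1$, replacing $e$ by $e_K$ therefore changes $\mathcal C_j$ by $O(\epsilon)$.

Let $h_*$ be a small positive constant density. We can write $e_K=t(h^+-h^-)$ with $h^\pm=h_*\pm e_K/2t\in\mathcal A$ and $t=O(K^2\epsilon)$. Consider

$$
\Psi(t_1,t_2)=\mathcal C_j\big(h_\rho+t_1(h^+-h_\rho)+t_2(h^--h_\rho)\big).
$$

This function is analytic and bounded by $e^{Cj^2}$ for $|t_i|\le2$. By convexity and Eq. (19), it is bounded by 1 on $[0,\frac12]^2$.

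Its Taylor polynomial of degree $p=C_2j^2$ in each variable approximates it to within 1 for $|t_i|\le1$. By Bernstein's growth inequality, a polynomial of degree $p$ grows by at most a constant factor within distance $p^{-2}$ of a fixed interval. Applying this in each variable gives $|\Psi|\le C$ for $|t_i|\le p^{-2}$. Cauchy's estimate then yields

$$
|\Psi(t,-t)-\Psi(0,0)|\le Cp^2t=O(j^8\epsilon).
$$

Since $\Psi(t,-t)=\mathcal C_j(h_\rho+e_K)$, Eq. (18) completes the proof. ∎

Lemma 4 shows that the thermodynamic limit exists and equals $\mathcal C_j(h_\rho)$. Now choose an even $L\approx\rho^{-10}$, and let $n$ be the even integer nearest to $\rho L$. For $j\le s_0/\rho$, this ring reproduces the infinite lattice up to an error $O(s_0^8\rho^2)$. It also satisfies the hypothesis of Theorem 1.

Finally, $D_n(j/L)$ is the Fredholm determinant of $1-2\sin\pi(x-y)/[n\sin(\pi(x-y)/n)]$ on $[0,nj/L]$. The kernel converges to the sine kernel uniformly on bounded sets. This proves Theorem 2. ∎

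## V. Nodes, long-distance behaviour and the role of anisotropy

The anisotropy enters the limiting correlation only through $g(j)$. For dimers, $M\approx0.9365$. The density of the crystal deviates from perfect order by $(1-M)/2\approx0.0317$, in agreement with the numerical value $0.032$ of Ref. [1]. The correlation envelope of the bare kink model must be multiplied by $M^2\approx0.877$.

The nodes of the envelope do not depend on $\Delta$. The matrix $\int_0^xe^{2\pi i(a-b)t}dt$ increases strictly with $x$, from zero to the identity, and its eigenvalues are distinct for $0<x<1$ [19]. Each eigenvalue crosses $\frac12$ once, so $D_n$ changes sign exactly $n=2q$ times. This is the counting rule observed in Ref. [1]. The nodes need not be equally spaced. For one added dimer,

$$
D_2(x)=(1-2x)^2-\frac4{\pi^2}\sin^2\pi x ,
$$

which vanishes at $x\approx0.265$ and $x\approx0.735$.

Taking $n\to\infty$ after $L\to\infty$, at fixed $0<x<1$, the Fisher–Hartwig asymptotics [20] gives

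$$
M^2D_n(x)=2M^2\,G(\tfrac12)^2G(\tfrac32)^2\,\frac{\cos\pi nx}{\sqrt{2n\sin\pi x}}+o(n^{-1/2}),
$$

where $G$ is the Barnes function. This is the oscillating Luttinger-liquid term with $K=\frac14$, and its amplitude is now fixed.

Our estimates hold for each $\Delta>1$, but they are not uniform as $\Delta\to1$, where $M$ vanishes. We have treated periodic boundary conditions and the infinite lattice. We expect the hard-wall density profiles of Ref. [1] to become exact in the same way, with their staggered part multiplied by $M$, but we have not proved this. First-order correlations are not covered.

## VI. Summary

We have shown that the kink description of the doped dimer crystal does not require weak hopping. At low kink density and any $\Delta>1$, the density–density correlation is the product of the correlation of the undoped quantum crystal and a free-fermion determinant. The fermionic structure is derived from the exact matrix elements, which reduce to Baxter's constant times overlaps of Slater determinants. In the infinite lattice, the staggered correlation at distance $s/\rho$ tends to $M^2\det(1-2K_s)$. This determines the whole crossover from antiferromagnetic order to the Luttinger liquid at the edge of the half-filled phase.
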